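# The error term of the Brent–McMillan algorithm: enveloping bounds at every order and a convergent expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact integral formula for the truncation error in the Brent–McMillan algorithm for Euler's constant. It shows that the error, divided by the least term of the truncated series, is enveloped by an alternating series with rational coefficients, at every order and for every integer $x\ge1$. We determine the growth of these coefficients. Truncating the new series near its least term lowers the error in $\gamma$ from order $x^{-1/2}e^{-8x}$ to order $x^{-1/2}e^{-12x}$. We also expand the error in a convergent series of rational numbers, with an explicit bound for the tail.

## 1. Known results and new results

Write $I=I_0$ and $K=K_0$ for the modified Bessel functions in their standard normalization. Let $x$ be a positive integer and let $H_k$ be the harmonic numbers. The Brent–McMillan algorithm [BM] uses

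$$\gamma=\frac1{I(2x)}\sum_{k\ge1}\frac{H_kx^{2k}}{k!^2}-\log x-\frac{I(2x)K(2x)}{I(2x)^2}\tag{1}$$

together with the divergent expansion

$$I(2x)K(2x)\sim\sum_{k\ge0}t_k,\qquad t_k=\frac1{4x}\,\frac{(2k)!^3}{k!^4(16x)^{2k}},$$

whose least term is $t_{2x}$. Define the *converging factor* $\theta(2x)$ by

$$I(2x)K(2x)=\sum_{k=0}^{2x-1}t_k+\theta(2x)\,t_{2x}.\tag{2}$$

The truncation error studied by Demailly is

$$\Delta(x)=I(2x)K(2x)-\sum_{k=0}^{2x}t_k=-\bigl(1-\theta(2x)\bigr)t_{2x}.$$

### Previous results

Brent and Johansson [BJ] proved the bound $24e^{-8x}$ for the error of the algorithm. Demailly [D] proved

$$\Delta(x)=-e^{-4x}\Bigl(\frac5{24\sqrt{2\pi}\,x^{3/2}}+\varepsilon(x)\Bigr),\qquad|\varepsilon(x)|<\frac{0.863}{x^2}.\tag{3}$$

Paris [P] then obtained a complete asymptotic expansion,

$$\Delta(x)\sim-\frac{5e^{-4x}}{24\sqrt{2\pi}\,x^{3/2}}\Bigl(1-\frac1{1800x}-\frac{45449}{806400x^2}+\frac{294911}{5806080x^3}+\cdots\Bigr).\tag{4}$$

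His theorem concerns a fixed number of terms as $x\to\infty$, and its remainder constants are unspecified. It therefore gives no bound at a given $x$, and it gains only powers of $x$ over $e^{-4x}$. To my knowledge, (3) is the best explicit estimate and (4) the best asymptotic result so far.

### New results

**Theorem 1.** *There are positive rational numbers*

$$a_0=\frac7{12},\quad a_1=\frac{373}{2160},\quad a_2=\frac{61681}{181440},\quad a_3=\frac{509185}{435456},\quad\dots$$

*with the following properties. Let $x\ge1$ be an integer, put $X=4x$, and let*

$$\Theta_M=\sum_{k=0}^{M-1}(-1)^ka_kX^{-k}.$$

**(a) Enveloping.** *For every $M\ge0$,*

$$0<(-1)^M\bigl(\theta(2x)-\Theta_M\bigr)<a_MX^{-M}.$$

**(b) Growth of the coefficients.** *We have $a_M<0.7\,\Gamma(M+\frac12)$ for all $M$, and $a_M\sim\Gamma(M+\frac12)/\sqrt{2\pi}$ as $M\to\infty$.*

**(c) Exponential accuracy.** *We have*

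$$0<\theta(2x)-\Theta_{4x}<e^{-4x},$$

*and $\theta(2x)-\Theta_{4x}\sim\frac12e^{-4x}$ as $x\to\infty$.*

**(d) Convergent expansion.** *Let $d_m=\sum_{k=0}^m(-1)^{k+1}{m\brack k}a_{k+1}\in\mathbb Q$, where ${m\brack k}$ are the unsigned Stirling numbers of the first kind. For every $M\ge0$,*

$$\Biggl|\theta(2x)-\frac7{12}-\sum_{m=0}^{M-1}\frac{d_m}{X(X+1)\cdots(X+m)}\Biggr|\le\frac5{X-1}\binom{X+M-1}{M}^{-1}.$$

*In particular, this series converges to $\theta(2x)$ for every $x\ge1$.*

The existence of an asymptotic series for $\theta$, and its first coefficients, already follow from (4). What is new is the positivity of all the $a_k$, statements (a)–(d), and the exact formula behind them (Theorem 6). The constant $a_M$ in (a) is best possible for each $M$, as one sees by letting $x\to\infty$.

In Demailly's normalization, the cases $M=3,4$ of (a) give the following.

**Corollary 2.** *For every integer $x\ge1$,*

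$$\Delta(x)=-\frac{5e^{-4x}}{24\sqrt{2\pi}\,x^{3/2}}\Bigl(1-\frac1{1800x}-\frac{45449}{806400x^2}+\frac{\eta(x)}{x^3}\Bigr),\qquad0<\eta(x)<0.051.$$

*In particular, $-0.0048\,x^{-5/2}<\varepsilon(x)<0$ in (3).*

By (4), $\eta(x)\to0.05079\ldots$, so the constant $0.051$ is nearly optimal.

Let $\gamma(x,\vartheta)$ be the right side of (1) with the numerator $I(2x)K(2x)$ replaced by $\sum_{k<2x}t_k+\vartheta t_{2x}$. The usual truncations are $\vartheta=0$ and $\vartheta=1$.

**Corollary 3.** *For every integer $x\ge1$,*

$$0<\gamma(x,0)-\gamma<\frac7{12}\sqrt{\frac{2\pi}x}\,e^{-8x},\qquad0<\gamma-\gamma(x,1)<\frac5{12}\sqrt{\frac{2\pi}x}\,e^{-8x},$$

*and both constants are best possible. The rational correction $\Theta_{4x}$ gives*

$$0<\gamma(x,\Theta_{4x})-\gamma<\sqrt{\frac{2\pi}x}\,e^{-12x},$$

*and this last error is asymptotic to half the bound. For any fixed $C>0$, taking $O(x)$ terms of the series in (d) gives an error $O(e^{-Cx})$.*

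These are statements about accuracy. I make no claim about running time, which would have to include the cost of computing the $a_k$.

### Method and credit

Converging factors go back to Stieltjes, Airey and Dingle. Re-expanding a remainder to gain further exponential accuracy is the idea of hyperasymptotics, due to Berry and Howls.

We continue $\theta$ to the right half-plane, letting the truncation index vary with the argument. We then construct a companion function in the left half-plane, compute the jumps in closed form, and apply Cauchy's formula. The model is the resurgence formulas of Boyd [B] for the gamma function and of Nemes [N] for the incomplete gamma function. For integer arguments, the Mellin–Barnes integral (13) below is the one used by Paris. The passage to a factorial series is the classical method of Watson [W1] and Nevanlinna.

Standard facts about gamma and Bessel functions are taken from [DLMF, Chapters 5 and 10].

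## 2. The converging factor as an analytic function

Powers have their principal values. Put

$$T(\sigma,z)=\frac{\Gamma(\sigma+\frac12)^3}{2\pi^{3/2}\,\Gamma(\sigma+1)}\,z^{-2\sigma-1},\qquad T(z)=T(z,z).$$

Then $t_k=T(k,2x)$. The classical Mellin transform of $K^2$ [GR, 6.576.4] reads

$$\frac2{\pi^2}\int_0^\infty s^{2\sigma}K(zs)^2\,ds=T(\sigma,z)\qquad(z>0,\ \operatorname{Re}\sigma>-\tfrac12).\tag{5}$$

Let $J(z)=\log\Gamma(z)-(z-\frac12)\log z+z-\frac12\log2\pi$ be Binet's function. The duplication formula gives

$$T(z)=\frac{e^{-2z}}{\sqrt\pi\,z^{3/2}}\,g(z),\qquad\log g(z)=3J(2z)-4J(z).\tag{6}$$

By Stirling's formula, $g(z)\to1$ as $z\to\infty$ in $\operatorname{Re}z\ge0$.

For $y>0$, Binet's formula $J(y)=-\frac1\pi\int_0^\infty\frac{y}{y^2+t^2}\log(1-e^{-2\pi t})\,dt$ gives

$$-\log g(y)=\frac1\pi\int_0^\infty\frac y{y^2+t^2}\,\log\frac{(1+e^{-2\pi t})^3}{1-e^{-2\pi t}}\,dt.$$

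The logarithm is positive, and $y^{-1}-t^2y^{-3}<y/(y^2+t^2)<y^{-1}$. The two resulting moments can be read off from $J(y)=\frac1{12y}-\frac1{360y^3}+O(y^{-5})$. Hence

$$g(y)<1,\qquad\frac5{24y}-\frac{29}{2880y^3}<-\log g(y)<\frac5{24y}.\tag{7}$$

We will use the elementary estimate

$$\Bigl|\mathrm{PV}\!\int_0^\infty\frac{f(s)}{1-s^2}\,ds\Bigr|\le C\Bigl(\max_{[1/2,\,3/2]}\bigl(|f|+|f'|\bigr)+\int_0^\infty\frac{|f(s)|}{1+s^2}\,ds\Bigr).\tag{8}$$

On $\Omega=\{\operatorname{Re}z\ge0,\ z\ne0\}$ define

$$R(z)=\frac2{\pi^2}\,\mathrm{PV}\!\int_0^\infty\frac{s^{2z}K(zs)^2}{1-s^2}\,ds,\qquad\theta(z)=\frac{R(z)}{T(z)}.\tag{9}$$

Lemma 5 will show that this agrees with (2).

The function $\kappa(w)=e^{2w}K(w)^2$ satisfies $|\kappa(w)|+|w\kappa'(w)|\le C|w|^{-1/2}$ on $\Omega$, by the expansions of $K$ at $0$ and $\infty$. Also

$$e^{2z}s^{2z}K(zs)^2=e^{-2z(s-1-\log s)}\kappa(zs),$$

and the exponential on the right has modulus at most $1$. By (8) and dominated convergence, $R$ is continuous on $\Omega$ and holomorphic in its interior, with $|e^{2z}R(z)|\le C(1+|z|)|z|^{-1/2}$. Now $T$ has no zeros in $\Omega$, and $T(z)\sim1/(2z)$ as $z\to0$. With (6) this gives

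$$|\theta(z)|\le C(1+|z|)^2\qquad(z\in\Omega).\tag{10}$$

**Lemma 4.** *As $z\to+\infty$, $\theta(z)\sim\sum_{k\ge0}(-1)^ka_k(2z)^{-k}$ with rational $a_k$. The values $a_0,\dots,a_3$ are those in Theorem 1.*

*Proof.* Put $X=2z$ and $\xi=1/X$. Let $\langle\cdot\rangle$ denote the mean with respect to the probability density proportional to $s^{X-1}e^{-Xs}$ on $(0,\infty)$, with a principal value at $s=1$. By (5) and (9),

$$\theta(z)=\frac{\langle Q(Xs)/(1-s^2)\rangle}{\langle Q(Xs)\rangle},\qquad Q(t)=\frac t\pi e^tK(t/2)^2\sim1-\frac1{2t}+\frac5{8t^2}-\frac{21}{16t^3}+\cdots.\tag{11}$$

The expansion of $Q$ has rational coefficients. Its remainder $\rho$ after $N$ terms satisfies $|\rho(t)|+|t\rho'(t)|\le C_Nt^{-N}$ for all $t>0$. The density and its derivative are $O(X^2)$ on $[\frac12,\frac32]$. So by (8), $\rho$ contributes $O(X^{2-N})$ to each mean in (11). Since $N$ is arbitrary, we may substitute the expansion of $Q$ term by term.

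For $j\ge0$ and $X>j$ we have $\langle s^{-j}\rangle=\prod_{\ell=1}^j(1-\ell\xi)^{-1}$. The means $U_j=\langle s^{-j}/(1-s^2)\rangle$ satisfy

$$U_j=U_{j-2}+\langle s^{-j}\rangle,\qquad U_0=\frac{A+B}2,\qquad U_{-1}=\frac{A-B}2,$$

where $A=\langle1/(1-s)\rangle$ and $B=\langle1/(1+s)\rangle$.

To expand $B$, apply Taylor's formula at $s=1$. The central moments are polynomials in $\xi$ with rational coefficients, and the one of order $k$ is $O(\xi^{\lceil k/2\rceil})$. Modulo $\xi^4$, those of orders $2,\dots,6$ are $\xi,\ 2\xi^2,\ 3\xi^2+6\xi^3,\ 20\xi^3,\ 15\xi^3$. Thus $B$ has a rational expansion

$$B\sim\tfrac12+\tfrac18\xi-\tfrac1{32}\xi^2-\tfrac1{128}\xi^3+\cdots.$$

To expand $A$, put $s=e^v$ and $e^v-1-v=w^2/2$, with $v\sim w$ at $0$. Then $1/(1-s)=-v'(w)/w$, so

$$A=-\,\mathrm{PV}\!\int_{\mathbb R}e^{-Xw^2/2}\,\frac{v'(w)^2}w\,dw\Big/\int_{\mathbb R}e^{-Xw^2/2}\,v'(w)\,dw.$$

Series reversion gives the rational series

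$$v'(w)=1-\frac w3+\frac{w^2}{12}-\frac{2w^3}{135}+\frac{w^4}{864}+\frac{w^5}{2835}-\frac{139w^6}{777600}+\frac{w^7}{25515}+\cdots.$$

The polar term $1/w$ has principal value zero. Watson's lemma then gives the rational expansion

$$A\sim\frac{\frac23+\frac{23}{270}\xi+\frac{23}{3024}\xi^2-\frac{259}{77760}\xi^3+\cdots}{1+\frac1{12}\xi+\frac1{288}\xi^2-\frac{139}{51840}\xi^3+\cdots}=\tfrac23+\tfrac4{135}\xi+\tfrac8{2835}\xi^2-\tfrac{16}{8505}\xi^3+\cdots.$$

This is Ramanujan's series for the exponential integral; see [O]. It follows that all the $a_k$ are rational.

To the orders needed,

$$U_0=\tfrac7{12}+\tfrac{167}{2160}\xi-\tfrac{2579}{181440}\xi^2-\tfrac{10553}{2177280}\xi^3+\cdots,\qquad U_1=\tfrac{13}{12}+\tfrac{2057}{2160}\xi+\tfrac{184531}{181440}\xi^2+\cdots,$$

$$U_2=\tfrac{19}{12}+\tfrac{6647}{2160}\xi+\cdots,\qquad U_3=\tfrac{25}{12}+\cdots.$$

So (11) becomes

$$\theta(z)=\frac{\frac7{12}-\frac{1003}{2160}\xi+\frac{90577}{181440}\xi^2-\frac{2883629}{2177280}\xi^3}{1-\frac12\xi+\frac18\xi^2+\frac1{16}\xi^3}+O(\xi^4).$$

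Division gives the stated values. ∎

## 3. A connection formula

We have

$$\frac{T(\sigma-1,z)}{T(\sigma,z)}=\frac{z^2\sigma}{(\sigma-\frac12)^3}.\tag{12}$$

Define

$$S(z)=\sum_{j\ge1}\ \prod_{\ell=0}^{j-1}\frac{z^2(z-\ell)}{(z-\ell-\frac12)^3}.$$

This series converges locally uniformly on $\mathbb C\setminus\{\frac12,\frac32,\dots\}$. By (12), $T(z)S(z)=\sum_{j\ge1}T(z-j,z)$.

**Lemma 5.** *For $z\in\Omega\setminus\{\frac12,\frac32,\dots\}$,*

$$T(z)\bigl(\theta(z)+S(z)\bigr)=\frac{I(z)K(z)}{\cos^2\pi z}-\frac{\tan\pi z}\pi K(z)^2-\frac{\pi\tan\pi z}{2\cos^2\pi z}\,I(z)^2.$$

At $z=2x$ the series $S$ terminates, and the identity becomes (2).

*Proof.* By analytic continuation and continuity, it suffices to treat real $z>1$ with $z\notin\frac12+\mathbb Z$. Choose $c\in(z-1,z)$ with $c\notin\frac12+\mathbb Z$. Mellin inversion of (5) gives

$$\frac2{\pi^2}K(zs)^2=\frac1{\pi i}\int_{\operatorname{Re}\sigma=c}T(\sigma,z)\,s^{-2\sigma-1}\,d\sigma.$$

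Insert this in (9) and use

$$\mathrm{PV}\!\int_0^\infty\frac{s^{2a-1}}{1-s^2}\,ds=\frac\pi2\cot\pi a\qquad(0<\operatorname{Re}a<1).$$

The interchange of integrals is justified by (8) and the exponential decay of $T(\sigma,z)$ on vertical lines. We obtain

$$R(z)=\frac1{2i}\int_{\operatorname{Re}\sigma=c}T(\sigma,z)\cot\pi(z-\sigma)\,d\sigma.\tag{13}$$

Move the line to $\operatorname{Re}\sigma=c-N$ and let the integer $N$ tend to infinity. The shifted integral tends to $0$, because the cotangent is periodic and the ratio (12) tends to $0$ uniformly as $\operatorname{Re}\sigma\to-\infty$. So $R(z)$ is $\pi$ times the sum of the residues to the left of the original line.

The points $\sigma=z-j$, $j\ge1$, contribute $-T(z)S(z)$. The remaining poles are at $\sigma=-\frac12-k$, $k\ge0$. Write

$$\sum_{k\ge0}T(-\tfrac12-k+\delta,z)=\frac{L_3}{\delta^3}+\frac{L_2}{\delta^2}+\frac{L_1}\delta+O(1).$$

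The same contour shift in the inversion formula, at $s=1$, shows that $L_1=K(z)^2/\pi^2$.

By the reflection formula for $\Gamma$, the sum on the left equals

$$\frac{\pi\cos\pi\delta}{2\sin^3\pi\delta}\,Z(-\delta),\qquad Z(\alpha)=\sum_{k\ge0}\frac{\Gamma(k+\alpha+\frac12)}{\sqrt\pi\,\Gamma(k+\alpha+1)^3}\,z^{2k+2\alpha}.$$

Compare $Z$ with the product formula [DLMF, 10.31.3]

$$I_\alpha(z)^2=\sum_{k\ge0}\frac{\Gamma(k+\alpha+\frac12)}{\sqrt\pi\,k!\,\Gamma(k+\alpha+1)\Gamma(k+2\alpha+1)}\,z^{2k+2\alpha}.$$

Corresponding terms have the same value and the same first derivative at $\alpha=0$. Since $\partial_\alpha I_\alpha|_{\alpha=0}=-K$, we get $Z(-\delta)=I^2+2IK\delta+O(\delta^2)$. Hence $L_3=I^2/(2\pi^2)$ and $L_2=IK/\pi^2$.

Finally, at $\sigma=-\frac12-k+\delta$,

$$\cot\pi(z-\sigma)=-\tan\pi z+\frac{\pi\delta}{\cos^2\pi z}-\frac{\pi^2\delta^2\tan\pi z}{\cos^2\pi z}+O(\delta^3).$$

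These poles therefore contribute

$$-\pi L_1\tan\pi z+\frac{\pi^2L_2}{\cos^2\pi z}-\frac{\pi^3L_3\tan\pi z}{\cos^2\pi z},$$

which is the right side of the lemma. ∎

## 4. The exact formula

For $y>0$ put $q=e^{-2\pi y}$ and $h=\tanh\pi y$, and define

$$\mu(y)=2\pi y^3\,T(y)\,I(y)K(y),$$

$$D(y)=\frac1{T(iy)\cosh^2\pi y}\Bigl[I(iy)K(iy)-ih\Bigl(\frac{2+q}{4\pi}K(iy)^2+\frac\pi2I(iy)^2\Bigr)\Bigr].$$

**Theorem 6.** *For real $z>1$,*

$$\theta(z)=\frac7{12}-\frac1\pi\int_0^\infty\frac{\mu(y)}{z+y}\,dy+\frac1\pi\operatorname{Re}\int_0^\infty\frac{D(y)}{z-iy}\,dy.\tag{14}$$

We first bound the two densities. The essential point is that $\mu$ is positive and that $D$ decays much faster than $\mu$.

**Lemma 7.** *Write $\mu(y)=\sqrt{\pi y}\,e^{-2y}\nu(y)$. Then $0<\nu(y)\le\pi/2$ for $y>0$, $\nu(y)>0.7$ for $y\ge1$, and $\nu(y)\to1$ as $y\to\infty$. Moreover,*

$$|D(y)|\le\bigl(2+7\sqrt{\pi y}\bigr)e^{-2\pi y}\qquad(y>0).$$

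*Proof.* By (6), $\nu(y)=2yI(y)K(y)g(y)$. This is positive and tends to $1$.

In the integrals

$$K(y)=\int_0^\infty e^{-y\cosh v}\,dv,\qquad I(y)=\frac1\pi\int_0^\pi e^{y\cos u}\,du,$$

use $\cosh v\ge1+v^2/2$ and $\cos u\le1-2u^2/\pi^2$. This gives $K(y)\le e^{-y}\sqrt{\pi/(2y)}$ and $I(y)\le e^y\sqrt{\pi/(8y)}$. Since $g<1$, we get $\nu\le\pi/2$.

By [D, (1.11)–(1.13)], $I(y)K(y)=\int_0^\infty e^{-2yr}\varphi(r)\,dr$, where $\varphi>0$ and $\varphi(r)=\sum_k\binom{-1/2}k^2r^{2k}\ge1$ for $0\le r<1$. Thus $2yI(y)K(y)\ge1-e^{-2y}$. With (7), for $y\ge1$ we obtain

$$\nu(y)\ge(1-e^{-2})e^{-5/24}>0.7.$$

To bound $D$, let $H=H_0^{(1)}(y)$ be the Hankel function. Then $I(iy)=(H+\bar H)/2$ and $K(iy)=-\frac{i\pi}2\bar H$. The square bracket in the definition of $D$ equals

$$-\frac{i\pi}{16}\Bigl((4-qh)\bar H^2+4(1+h)|H|^2+2hH^2\Bigr).$$

Nicholson's formula implies $|H|^2\le2/(\pi y)$ [W2, §13.74]. So the bracket has modulus at most $(4+3h)/(4y)$.

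From $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ and $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ we get

$$|T(iy)|=\frac{\sqrt h\,(1+h)}{2\sqrt\pi\,y^{3/2}}.$$

Also $\cosh^{-2}\pi y=q(1+h)^2$. Therefore

$$|D(y)|\le q\sqrt{\frac{\pi y}h}\;\frac{(1+h)(4+3h)}2\le q\sqrt{\frac{\pi y}h}\,(2+5h).$$

Since $h<1$ and $\pi y/h\le1+\pi y$, this is at most $q\bigl(2\sqrt{1+\pi y}+5\sqrt{\pi y}\bigr)\le q\bigl(2+7\sqrt{\pi y}\bigr)$. ∎

*Proof of Theorem 6.* On the quadrant $\pi/2\le\arg\zeta\le\pi$, $\zeta\neq0$, define

$$\Phi(\zeta)=-S(\zeta)+\zeta^3\,T(-\zeta)\,K(\zeta)^2,$$

where $-\zeta=\zeta e^{-i\pi}$. This function is continuous on the quadrant and holomorphic in its interior.

*Growth.* If $\operatorname{Re}\zeta\le0$, then $|\zeta-\ell-\frac12|$ is at least as large as each of $|\zeta-\ell|$, $|\zeta|$ and $\ell$. So every factor in the definition of $S(\zeta)$ has modulus at most $1$, and at most $\frac14$ once $\ell\ge2|\zeta|$. Hence $S(\zeta)=O(1+|\zeta|)$.

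The second term of $\Phi$ is bounded near $0$. It is $O(|\zeta|^{1/2})$ at infinity, by (6) and the estimate $|K(\zeta)|^2=O(|e^{-2\zeta}/\zeta|)$. Thus $\Phi(\zeta)=O(1+|\zeta|)$.

*The negative axis.* Here $S$ is real and $K(ye^{i\pi})=K(y)-i\pi I(y)$. So

$$\operatorname{Im}\Phi(ye^{i\pi})=\mu(y).\tag{15}$$

*The imaginary axis.* At $\zeta=iy$ we have $\tan\pi\zeta=ih$ and $\cos^{-2}\pi\zeta=4q/(1+q)^2$. The reflection formula for $\Gamma$ gives

$$\zeta^3T(\zeta)T(-\zeta)=-\frac{e^{-2\pi i\zeta}\sin\pi\zeta}{4\pi\cos^3\pi\zeta}=-\frac{ih}{\pi(1+q)^2}.$$

Combine this with Lemma 5 and the identity $1-(1+q)^{-2}=(2+q)/(4\cosh^2\pi y)$. The series $S$ cancels, and we obtain

$$\theta(iy)-\Phi(iy)=D(y).\tag{16}$$

*Cauchy's formula.* Take the function $\theta(\zeta)$ on the right half-plane, $\Phi(\zeta)$ on the second quadrant, and $\overline{\Phi(\bar\zeta)}$ on the third quadrant. Multiply each by

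$$k_z(\zeta)=\frac{(z-1)^3}{(\zeta-z)(\zeta-1)^3}=\frac1{\zeta-z}-\sum_{j=0}^2\frac{(z-1)^j}{(\zeta-1)^{j+1}}.$$

Integrate each product around the positively oriented boundary of its sector, and add. By (10) and the bound for $\Phi$, large arcs and small arcs around $0$ contribute nothing in the limit.

The residue at $\zeta=z$ is $\theta(z)$, and the residue at $\zeta=1$ is a polynomial in $z$. On the three rays only the jumps remain. These are given by (15), (16) and the symmetry $\theta(\bar\zeta)=\overline{\theta(\zeta)}$, and they are integrable by Lemma 7. Replacing $k_z(\zeta)$ by $1/(\zeta-z)$ in the integrals of the jumps therefore changes them only by a polynomial in $z$. So for some polynomial $P$,

$$\theta(z)=P(z)-\frac1\pi\int_0^\infty\frac{\mu(y)}{z+y}\,dy+\frac1{2\pi}\int_0^\infty\Bigl(\frac{D(y)}{z-iy}+\frac{\overline{D(y)}}{z+iy}\Bigr)dy.$$

As $z\to+\infty$, the integrals tend to $0$, and $\theta(z)\to\frac7{12}$ by Lemma 4. Hence $P=\frac7{12}$. ∎

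## 5. Proof of Theorem 1

Let $z\ge2$ and $X=2z$. Define $r_M=r_M(z)$ by

$$\theta(z)=\sum_{k<M}(-1)^ka_kX^{-k}+(-1)^Mr_MX^{-M}.$$

Then

$$r_M=a_M-r_{M+1}/X.\tag{17}$$

Expand the two kernels in (14) as finite geometric series. By uniqueness of asymptotic coefficients, for $M\ge1$ we have $r_M=F_M-G_M$, where

$$F_M=\frac{2^M}\pi\int_0^\infty\frac{y^{M-1}\mu(y)}{1+y/z}\,dy,\qquad G_M=\frac{2^M}\pi\operatorname{Re}\int_0^\infty\frac{(-iy)^{M-1}D(y)}{1-iy/z}\,dy.$$

The same formulas with $z=\infty$ give $a_M$.

Put $\Lambda_M=\Gamma(M+\frac12)/\sqrt{2\pi}$. For $\lambda>0$,

$$\frac{2^M}\pi\int_0^\infty y^{M-1}\sqrt{\pi y}\,e^{-2\lambda y}\,dy=\Lambda_M\lambda^{-M-1/2}.\tag{18}$$

Since $|1-iy/z|\ge1$, Lemma 7 gives

$$|G_M|\le\Bigl(7+\frac{2\sqrt2\,\Gamma(M)}{\Gamma(M+\frac12)}\Bigr)\frac{\Lambda_M}{\pi^{M+1/2}}<\frac{9\Lambda_M}{\pi^{M+1/2}}\qquad(M\ge3).\tag{19}$$

Here the fraction in parentheses decreases with $M$ and is less than $1.71$ at $M=3$.

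### Proof of (a)

By (17), it suffices to show that $r_M>0$ for all $M$. This also shows that every $a_M$ is positive.

First let $M\ge3$. Since $z\ge2$, we have $(1+y/z)^{-1}\ge e^{-y/2}$. Restrict the integral $F_M$ to $y\ge1$, where $\nu>0.7$. In terms of the incomplete gamma function,

$$F_M\ge0.7\,\Lambda_M\Bigl(\frac45\Bigr)^{M+1/2}\,\frac{\Gamma(M+\frac12,\frac52)}{\Gamma(M+\frac12)}.$$

The ratio $\Gamma(a,\frac52)/\Gamma(a)$ is a tail probability of the gamma distribution, so it increases with $a$. At $a=3$ it equals $\frac{53}8e^{-5/2}>0.54$. Thus

$$F_M>0.378\,\Lambda_M(4/5)^{M+1/2}.$$

Now $0.378\,(4\pi/5)^{M+1/2}>0.378\cdot2.5^{7/2}>9$. By (19), $F_M>|G_M|$, so $r_M>0$ for all $M\ge3$.

For the remaining cases use (17), $X\ge4$, and the values

$$a_1=0.1726\ldots,\qquad a_2=0.3399\ldots,\qquad a_3=1.1693\ldots.$$

- From $r_4>0$ we get $r_3<a_3$, so $r_2>a_2-a_3/4>0$.
- From $r_3>0$ we get $r_2<a_2$, so $r_1>a_1-a_2/4>0$.
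- From $r_2>0$ we get $r_1<a_1$, so $r_0>a_0-a_1/4>0$.

### Proof of (b)

Let $Y_M$ be a random variable with density proportional to $y^{M-1/2}e^{-2y}$. Its mean is $(M+\frac12)/2$ and its variance is $(M+\frac12)/4$, so $2Y_M/M\to1$ in probability. By (18),

$$F_M=\Lambda_M\,\mathbb E\Bigl[\frac{\nu(Y_M)}{1+Y_M/z}\Bigr].\tag{20}$$

Take $z=\infty$. Since $\nu$ is bounded and tends to $1$, (19) and (20) give $a_M\sim\Lambda_M$. For $M\ge3$ they also give

$$a_M\le\Bigl(\frac\pi2+9\pi^{-7/2}\Bigr)\Lambda_M<0.7\,\Gamma(M+\tfrac12).$$

For $M\le2$ the bound follows from the explicit values.

### Proof of (c)

Take $M=X=4x$. This is even, so $\theta(2x)-\Theta_X=r_XX^{-X}>0$. Note that

$$\Lambda_X=(X/e)^Xe^{J(2X)-J(X)}.$$

This is less than $(X/e)^X$ and asymptotic to it.

Since $Y_X/z\to1$ in probability, (19) and (20) give $r_X\sim\Lambda_X/2$. This is the asymptotic statement.

For the upper bound, use $\nu\le\pi/2$ and $1+y/z\ge2\sqrt{y/z}$, followed by Stirling's inequality:

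$$F_X\le\frac{\sqrt{\pi z}}4\,\Gamma(X)\le\frac\pi4\,e^{1/(12X)}(X/e)^X.$$

With (19) and $X\ge4$,

$$r_XX^{-X}\le\Bigl(\frac\pi4e^{1/48}+9\pi^{-9/2}\Bigr)e^{-X}<0.86\,e^{-X}.$$

### Proof of (d)

Writing the kernels in (14) as Laplace integrals, we get

$$\theta(z)=\frac7{12}+\int_0^\infty e^{-X\tau}\beta(\tau)\,d\tau,$$

where

$$\beta(\tau)=\frac1\pi\int_0^\infty\Bigl(-2\mu(y)e^{-2y\tau}+D(y)e^{2iy\tau}+\overline{D(y)}e^{-2iy\tau}\Bigr)dy.$$

By Lemma 7, $\beta$ is holomorphic in the half-strip $\operatorname{Re}\tau>-\log2$, $|\operatorname{Im}\tau|<\pi/2$. In that region,

$$|\beta(\tau)|\le\frac2\pi\int_0^\infty\bigl(4^y\mu(y)+e^{\pi y}|D(y)|\bigr)dy\le\frac\pi{2(2-\log4)^{3/2}}+\frac{4+7\sqrt\pi}{\pi^2}<3.27+1.67<5.$$

The integral formula for $a_{k+1}$ shows that $\beta^{(k)}(0)=(-1)^{k+1}a_{k+1}$.

The map $\tau=-\log(1-u)$ sends the unit disc into this half-strip, and $\tau^k/k!=\sum_m{m\brack k}u^m/m!$. Hence

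$$\beta\bigl(-\log(1-u)\bigr)=\sum_{m\ge0}d_m\frac{u^m}{m!}\qquad(|u|<1).$$

Cauchy's inequality gives $|d_m|\le5\,m!$. After this change of variable,

$$\theta(z)=\frac7{12}+\int_0^1(1-u)^{X-1}\sum_{m\ge0}d_m\frac{u^m}{m!}\,du.$$

The term of index $m$ integrates to $d_m/\bigl(X(X+1)\cdots(X+m)\bigr)$. The terms with $m\ge M$ contribute, in absolute value, at most

$$5\int_0^1(1-u)^{X-2}u^M\,du=\frac5{X-1}\binom{X+M-1}M^{-1}.$$

This completes the proof of Theorem 1. ∎

*Example.* For $x=1$ we have $I(2)K(2)\approx0.2596308$, so $\theta(2)\approx0.5517$. The sums $\Theta_1,\dots,\Theta_4$ are approximately $0.5833,\ 0.5402,\ 0.5614,\ 0.5431$. The last error is about $0.0085$, while $\frac12e^{-4}\approx0.0092$.

## 6. Proofs of the corollaries

*Proof of Corollary 2.* Put $\xi=1/(4x)\le\frac14$. By (6),

$$\Delta(x)=-\frac{5e^{-4x}}{24\sqrt{2\pi}\,x^{3/2}}\,\omega,\qquad\omega=g(2x)\cdot\frac{12}5\bigl(1-\theta(2x)\bigr).$$

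Set

$$p=1+\frac{373}{900}\xi-\frac{61681}{75600}\xi^2,\qquad E=1-\frac5{12}\xi+\frac{25}{288}\xi^2,\qquad\omega_0=1-\frac\xi{450}-\frac{45449}{50400}\xi^2.$$

Then $0<E<1<p<1.11$. Theorem 1(a) with $M=3$ gives

$$p<\tfrac{12}5\bigl(1-\theta(2x)\bigr)<p+2.807\,\xi^3.$$

By (7), $e^{-5\xi/12}<g(2x)<e^{-5\xi/12+29\xi^3/360}$. Hence

$$E-0.013\,\xi^3<g(2x)<E\,(1+0.081\,\xi^3).$$

Direct multiplication gives

$$Ep=\omega_0+(0.3759\ldots)\,\xi^3-(0.0708\ldots)\,\xi^4,$$

so $\omega_0+0.35\,\xi^3<Ep<\omega_0+0.376\,\xi^3$.

For the lower bound, $\omega>Ep-0.013\,p\,\xi^3>\omega_0$. For the upper bound,

$$E\,(p+2.807\,\xi^3)<\omega_0+3.183\,\xi^3<1,$$

where the last step uses $3.183/4<45449/50400$. Multiplying by $1+0.081\,\xi^3$ gives

$$\omega<\omega_0+3.264\,\xi^3=\omega_0+0.051\,x^{-3}.$$

This proves the bounds on $\eta$.

Since $0.051<45449/806400<0.0564$, it follows that $0<1-\omega<0.057/x$. Multiplying by $5/(24\sqrt{2\pi})<0.0832$ gives the bounds on $\varepsilon(x)$. ∎

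*Proof of Corollary 3.* By (1) and (2),

$$\gamma(x,\vartheta)-\gamma=\bigl(\theta(2x)-\vartheta\bigr)\frac{t_{2x}}{I(2x)^2}.$$

For $x\ge1$ we have $I(2x)^2>e^{4x}/(4\pi x)$, with asymptotic equality as $x\to\infty$ [D, §1]. So (6) and (7) give

$$\frac{t_{2x}}{I(2x)^2}<g(2x)\sqrt{\frac{2\pi}x}\,e^{-8x}<\sqrt{\frac{2\pi}x}\,e^{-8x},$$

again with asymptotic equality.

The case $\vartheta=0$ follows from Theorem 1(a) with $M=0$. The case $\vartheta=1$ follows from $0<\omega<1$. Both constants are best possible because $\theta(2x)\to\frac7{12}$. The case $\vartheta=\Theta_{4x}$ follows from Theorem 1(c).

Finally, take $M=LX$ in Theorem 1(d), with $L$ a fixed positive integer. Then

$$\binom{X+M-1}M=\prod_{j=1}^{X-1}\Bigl(1+\frac Mj\Bigr)\ge(1+L)^{X-1}.$$

So the error in $\gamma$ is $O\bigl(e^{-(8+4\log(1+L))x}\bigr)$, and $L$ is arbitrary. ∎
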